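\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent{\it Proof.\/}\ }
\newcommand{\qed}{\hfill{\it Q.E.D.\/}\bigskip\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Algebraic Solutions of Isomonodromic Systems\\ with Irrational Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the algebraic solutions of isomonodromic systems of arbitrary rank are stationary, provided that $1$ is not a rational linear combination of the exponents. On the sphere, the irreducible algebraic solutions of the Schlesinger system are then exactly those that come from a connection of Knizhnik--Zamolodchikov type. On the torus, every algebraic solution of the non-autonomous elliptic Calogero--Moser system of any root system, including the many-particle Painlev\'e VI equation, is then a torsion section. This is a nonlinear form of Manin's theorem of the kernel. We list these solutions for all simply laced root systems. For instance, $E_8$ has two up to symmetry, and $D_\ell$ has none for $\ell>10$. A version of the theorem holds for every algebraic family of curves. The key is that a height attached to an algebraic solution is both a rational number and a rational linear combination of the exponents.
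\end{abstract}

\section{Introduction}

Manin's theorem of the kernel \cite{Man63} says that a section of a non-isotrivial elliptic surface has finite order if the Picard--Fuchs operator kills its logarithm. In 1996 he presented the sixth Painlev\'e equation as an inhomogeneous version of that equation \cite{Man96}:
\begin{equation}\label{manin}
(2\pi i)^2\frac{d^2q}{d\tau^2}=\frac12\sum_{a=0}^3c_a^2\,\wp'(q+\omega_a).
\end{equation}
Here $\wp$ has periods $1$ and $\tau$, and the $\omega_a$ are the points of order at most two. Extending work of Levin and Olshanetsky \cite{LO}, Takasaki \cite{Tak} showed that the many-body analogues
\begin{equation}\label{cm}
\frac{dq}{dt}=p,\qquad \frac{dp}{dt}=-\frac{\partial V(q,\tau)}{\partial q},\qquad t=\frac{\tau}{2\pi i},
\end{equation}
with $V$ an elliptic Calogero--Moser potential, are isomonodromic systems on the torus. He closed his paper by raising the problem of their special solutions. The corresponding systems on the sphere are the Schlesinger systems
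\begin{equation}\label{schl}
dA_i=\sum_{j\ne i}[A_j,A_i]\,d\log(t_i-t_j),\qquad \sum_{i=1}^nA_i=0,
\end{equation}
for $r\times r$ matrices $A_i$. They preserve the monodromy of $dY/dz=\sum_iA_iY/(z-t_i)$.

The algebraic solutions are well understood in rank two. Those of the sixth Painlev\'e equation were found by Hitchin, Dubrovin and Mazzocco, Boalch and others \cite{Hit,DM,Boa}, and Lisovyy and Tykhyy \cite{LT} proved the list complete. Ben Hamed and Gavrilov \cite{BG} determined the solutions shared by a family of these equations. The $2\times2$ Schlesinger systems with any number of poles were treated by Lam, Landesman and Litt \cite{LLL} and by Bronstein and Maret \cite{BM}. In higher rank, Landesman and Litt \cite{LL} settled the case of genus $g>r^2-1$, which leaves out the sphere and the torus. We know of no earlier description of all algebraic solutions there that holds in every rank.

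We give one under a hypothesis on the exponents. For (\ref{schl}) the exponents are the eigenvalues of the $A_i$. For (\ref{manin}) they are the $c_a$, and for (\ref{cm}) they are the normalized couplings of Section 3. We call a system of exponents \emph{irrational} if its $\Q$-linear span does not contain $1$. This holds outside countably many affine hyperplanes, and also for rational data multiplied by one irrational number.

\begin{theorem}\label{thm:schl}
Let $(A_1,\dots,A_n)$ be a solution of (\ref{schl}) with irrational exponents and no common proper nonzero invariant subspace. The following are equivalent.
\begin{enumerate}
\item[(a)] All traces $\Tr A_{i_1}\cdots A_{i_m}$ are algebraic functions of $t_1,\dots,t_n$.
\item[(b)] The conjugacy class of the monodromy has a finite orbit under the pure braid group.
\item[(c)] All these traces are constant.
\item[(d)] The values $A_i^0$ at a point extend, with constant matrices $A_{ij}=A_{ji}$, to a flat connection of Knizhnik--Zamolodchikov (KZ) type
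\begin{equation}\label{kz}
d-\sum_iA_i^0\,d\log(z-t_i)-\sum_{i<j}A_{ij}\,d\log(t_i-t_j).
\end{equation}
\end{enumerate}
\end{theorem}

The KZ equations at irrational level supply many such solutions. On the other hand, the theorem implies that local monodromies with generic simple spectra admit no finite braid orbit if $n\ge4$ and $r\ge2$ (Corollary \ref{cor:regular}).

\begin{theorem}\label{thm:cm}
Consider (\ref{cm}) for the untwisted or twisted model of any root system, or for the Inozemtsev model. If the exponents are irrational, every algebraic solution is a torsion section: $q=a+b\tau$ with constant $a,b$ in the rational span of the roots.
\end{theorem}

In the simply laced case we find all these solutions (Theorem \ref{thm:list}). We also prove a statement for any algebraic family of curves (Theorem \ref{thm:general}), which contains the main part of Theorem \ref{thm:schl} and covers the spin generalization of (\ref{cm}).

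The hypothesis has to concern the span of the exponents. The Painlev\'e solution $y=\sqrt{x}$ comes from a non-stationary $2\times2$ Schlesinger solution whose eigenvalue differences at two of the poles are $\theta$ and $\theta+1$, with $\theta$ generic.

Each proof computes a height in two ways. For (\ref{cm}) it is the N\'eron--Tate height, for which we use the integral formula of Corvaja, Demeio, Masser and Zannier \cite{CDMZ}. For linear systems it is a second Chern class. The expression of Chern classes by residues goes back to Ohtsuki \cite{Oht} and to Esnault and Viehweg \cite{EV}, and the passage to ramified covers follows Iyer and Simpson \cite{IS}. What we exploit is that the resulting formulas can be written \emph{linearly} in the exponents.

Section 2 explains the method on Manin's equation. Section 3 treats the models based on root systems, and Section 4 the linear systems of arbitrary rank. Section 5 says what remains open. Two longer arguments are placed in the appendices.

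\section{The Height Formula --- a Prototype}

\subsection{Heights of algebraic sections}

Let $\lambda$ be the Legendre modulus of $E_\tau=\C/(\Z+\Z\tau)$. We call a germ $q(\tau)$ \emph{algebraic} if it is the elliptic logarithm of a section of the Legendre family over a compact curve $S$ covering the $\lambda$-line. For (\ref{manin}) this is the usual notion of an algebraic Painlev\'e solution. Enlarging $S$, we assume that the reduction is multiplicative at the cusps, that is, over $\lambda=0,1,\infty$. Let $S^\circ$ be the complement of the cusps.

Write $q=a+b\tau$ with real functions $a,b$. By \cite[Section 3.1]{CDMZ},
\[
\hat h(q)=\int_{S^\circ}da\wedge db
\]
is the N\'eron--Tate height of the section. It is a non-negative rational number, and it vanishes only for torsion sections.

\begin{proposition}\label{prop:height}
Let $q$ be algebraic and $p=dq/dt$. Then
\begin{equation}\label{height}
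2\hat h(q)=-\sum_{s\in S^\circ}\Res_s\,p^2dt .
\end{equation}
\end{proposition}

\proof
Put $\eta=(dq-b\,d\tau)^2/d\tau$. Along a loop in $S^\circ$, the form $dq-b\,d\tau=da+\tau\,db$ is multiplied by an automorphy factor, and $d\tau$ by its square. Hence $\eta$ is single-valued. It is smooth except at the finitely many zeros of $d\tau$.

Let a prime denote $d/d\tau$. From $b=(q-\bar q)/(\tau-\bar\tau)$ we get $\partial b/\partial\bar\tau=-\overline{(q'-b)}/(\tau-\bar\tau)$. Therefore
\[
d\eta=\frac{2|q'-b|^2}{\tau-\bar\tau}\,d\bar\tau\wedge d\tau=2\,da\wedge db .
\]
Near a zero $s$ of $d\tau$, the form $\eta$ differs from $dq^2/d\tau$ by a smooth form. Its integral over a shrinking circle thus tends to $\Res_sp^2dt$.

Move a cusp to $\tau=i\infty$. By Tate's uniformization, $e^{2\pi iq}$ is meromorphic in a local parameter $e^{2\pi i\tau/m}$. So $q$ is a rational multiple of $\tau$ plus a holomorphic function of this parameter, and $q'-b=O(1/\im\tau)$. The integral of $\eta$ around the cusp tends to zero. Stokes' theorem now gives (\ref{height}). \qed

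\subsection{Manin's equation}

Suppose that $q$ solves (\ref{manin}). Where the equation is regular, $q$ is holomorphic in $\tau$ and the residue in (\ref{height}) vanishes. Where $q$ meets a singular half-period $\omega_a$, at $t=t_0$ say, the distance $u$ to it satisfies $d^2u/dt^2=-c_a^2/u^3+O(u)$. Its Puiseux series therefore begins with $u^2=\pm2c_a(t-t_0)$. The residue is $\pm c_ae/2$, where the even number $e$ is the ramification index of $\tau$. Hence
\begin{equation}\label{pvi}
2\hat h(q)=n_0c_0+n_1c_1+n_2c_2+n_3c_3,\qquad n_a\in\Z .
\end{equation}
If the $c_a$ are irrational, both sides vanish and $q$ is a torsion section.

As a check, a constant $y\ne0,1$ solves the sixth Painlev\'e equation with $(c_a)=(0,0,0,1)$. It is defined on a double cover and has one collision. Formula (\ref{pvi}) gives $\hat h=1/2$, the value computed in \cite{CDMZ}.

\section{Calogero--Moser Systems Based on Root Systems}

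\subsection{Models and exponents}

Let $\Delta$ be a root system spanning a Euclidean space, with rational inner products, and let $Q$ be the root lattice. We consider potentials $V(q,\tau)$ with two properties.
\begin{enumerate}
\item $V$ is a finite linear combination, with constant coefficients, of functions $\wp(\alpha\cdot q+m+n\tau)$ with $\alpha\in\Delta$ and $m,n\in\Q$.
\item $V$ is invariant under the orthogonal reflection in each of its polar hyperplanes.
\end{enumerate}
Near a general point of a polar hyperplane, $V=-c^2/(2u^2)+O(1)$, where $u$ is the distance to the hyperplane. The numbers $c$, defined up to sign, are the \emph{exponents}.

This class contains the untwisted models $V=\sum_{\alpha>0}g_{|\alpha|}^2\wp(\alpha\cdot q)$, whose exponents satisfy $c^2=-2g_{|\alpha|}^2/\alpha\cdot\alpha$. Up to an additive function of $\tau$, it contains the twisted models of D'Hoker and Phong \cite{DP}. It also contains the Inozemtsev model
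\begin{equation}\label{ino}
V=-c^2\sum_{j<k}\bigl(\wp(q_j-q_k)+\wp(q_j+q_k)\bigr)-\frac12\sum_{j}\sum_{a=0}^3c_a^2\,\wp(q_j+\omega_a).
\end{equation}
A solution of (\ref{cm}) is a germ lying off the poles of $V$. It is \emph{algebraic} if $\alpha\cdot q$ is algebraic for every root $\alpha$.

\subsection{Proof of Theorem \ref{thm:cm}}

Choose an orthogonal basis $\beta_j$ of the Euclidean space inside $Q$, and a curve $S$ over which all $\alpha\cdot q$ are defined. Put
\[
\hat h(q)=\sum_j\frac{\hat h(\beta_j\cdot q)}{\beta_j\cdot\beta_j}\in\Q .
\]
Theorem \ref{thm:cm} follows at once from the next statement, which holds for all couplings.

\begin{proposition}
The height $\hat h(q)$ of an algebraic solution is a rational linear combination of the exponents.
\end{proposition}

\proof
By Proposition \ref{prop:height}, $2\hat h(q)=-\sum_s\Res_s(p\cdot p)\,dt$. Fix $s\in S^\circ$. Write the value of $q$ at $s$ as $a_0+b_0\tau(s)$ with real vectors $a_0,b_0$, and put $x=q-a_0-b_0\tau$.

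A polar hyperplane through $q(s)$ contains $a_0+b_0\tau$ for all $\tau$. The reflections in these hyperplanes generate a finite group $W$, which preserves $V$. Hence these hyperplanes are all the mirrors of $W$, and
\[
V=-\frac12\sum_{\alpha}\frac{c_\alpha^2}{(\alpha\cdot x)^2}+U(x,t).
\]
Here $\alpha$ runs over unit normals to the mirrors, one for each, and $U$ is holomorphic and $W$-invariant. The shift from $q$ to $x$ changes neither $d^2q/dt^2$ nor the residue. Lemma \ref{lem:local} of Appendix A shows that the residue lies in $\sum_\alpha\Q c_\alpha$, however many roots take part in the collision. \qed

The algebraic solutions with irrational exponents are therefore the torsion points that are critical points of $V$ for every $\tau$. The Fourier coefficients of $\wp'$ at a torsion point lie in $\pi^3\overline\Q$. If the squares of the five exponents of (\ref{ino}) are also linearly independent over $\overline\Q$, the equations force $\wp'(q_j+\omega_a)=0$, so that $q$ lies on a pole. In that case (\ref{ino}) has no algebraic solution, for any number of particles.

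\subsection{Simply laced models}

Let $\Delta$ be irreducible and simply laced, with $\alpha\cdot\alpha=2$, and let $V=-c^2\sum_{\alpha>0}\wp(\alpha\cdot q)$. Put $\T=(\R/\Z)^2$, and let $\T[n]$ be its $n$-torsion subgroup. Up to periods, a torsion section is a homomorphism
\[
\varphi:Q\to\T,\qquad\varphi(\alpha)=(\alpha\cdot a,\alpha\cdot b),
\]
with finite image $G$. In the classical types we describe it by the positions $q_j\in\T$ of the particles. We count solutions up to the Weyl group and $SL_2(\Z)$.

\begin{theorem}\label{thm:list}
Let $c\notin\Q$. The algebraic solutions are the following.
\begin{enumerate}
\item Type $A_{\ell-1}$. Up to a translation, the $\ell$ positions form a finite subgroup $G$ of $\T$, or three of the four cosets of $2G$ in a finite subgroup $G$ with $|G/2G|=4$.
\item Type $D_\ell$, $\ell\ge4$. Either $\ell=4$ and $\{\pm q_j\}=\T[3]\setminus\{0\}$, or the $q_j$ lie in $\T[4]$, satisfy $q_j\ne\pm q_k$ for $j\neq k$, and the set $\{\pm q_j\}$ is stable under translation by each $2q_k$. Solutions exist exactly for $\ell=4,5,6,8,10$.
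\item Types $E_6$, $E_7$, $E_8$. There is exactly one solution for each of the following groups $G$, and there are no others:
\[
E_6:\ \Z_3^2,\ \Z_2\times\Z_6,\ \Z_4^2;\qquad
E_7:\ \Z_3\times\Z_6,\ \Z_4^2;\qquad
E_8:\ \Z_5^2,\ \Z_6^2 .
\]
\end{enumerate}
\end{theorem}

The proof, which constructs the seven exceptional solutions, is in Appendix B. Critical points of $V$ at a fixed $\tau$ have been studied as vacua of gauge theories \cite{Dor,BT,FK}, and the subgroup configurations of type $A$ are familiar from that work.

\section{Isomonodromic Systems of Arbitrary Rank}

\subsection{Families of curves}

Let $X\to B$ be a smooth projective family of connected curves over a smooth affine curve, with disjoint sections $x_1,\dots,x_n$. Let $X^\circ$ be the complement of the sections. Take a logarithmic connection on one fibre, with poles at the $x_i$. Its exponents are the eigenvalues of its residues. If they are irrational, we can choose a $\Q$-subspace $\Lambda$ containing them such that
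\[
\C=\Q\oplus\Lambda .
\]
Suppose that the isomorphism class of the monodromy has a finite orbit under $\pi_1(B)$. After replacing $B$ by a finite cover, the class is fixed. Since $\pi_1(B)$ is free, the monodromy then extends to a local system $\mathbb V$ on $X^\circ$. The isomonodromic deformation $(E_b,\nabla_b)$ is Deligne's extension \cite{Del} of $\mathbb V|_{X_b^\circ}$ with exponents in $\Lambda$.

The degree of $E_b$ lies in $\Z\cap\Lambda=0$. If $E_b$ is polystable, it has a unique unitary flat connection \cite{NS}. Let $\gamma$ be a closed path in $X_b$, cut into arcs at marked points $x_{i_1},\dots,x_{i_m}$. Define
\[
W_\gamma(b)=\Tr\,(T_mR_{i_m}\cdots T_1R_{i_1}),
\]
where $R_i$ is the residue of $\nabla_b$ at $x_i$ and the $T_j$ are the unitary transports along the arcs. For $m=0$ this means the trace of the unitary holonomy.

\begin{theorem}\label{thm:general}
Suppose that the exponents are irrational, that the monodromy has a finite orbit, and that $E_b$ is polystable for all $b$ in some disc. Then, outside a finite subset of $B$, the bundle $E_b$ is polystable and every $W_\gamma$ is locally constant.
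\end{theorem}

\subsection{A linear formula for the Chern character}

\begin{lemma}\label{lem:chern}
Let $\calV$ be a vector bundle on a smooth projective surface $Y$, with a flat connection having logarithmic poles along a simple normal crossing divisor $\sum D_j$. Let $\calV_{j,\theta}\subset\calV|_{D_j}$ be the generalized eigenbundles of the residue $R_j$. Then
\[
2\ch_2(\calV)=-\sum_j\sum_\theta\theta\,\deg\calV_{j,\theta}.
\]
In particular, $\ch_2(\calV)=0$ if all exponents lie in $\Lambda$.
\end{lemma}

\proof
Write the connection as $\nabla_h+\Psi$, where $\nabla_h$ is a Chern connection with curvature $\Theta$. Then $\Psi$ is a $(1,0)$-form with logarithmic poles, and flatness gives $\Theta=-\bar\partial\Psi$ off the divisor. Hence $\Tr\Theta^2=-d\Tr(\Psi\wedge\Theta)$ there. By Stokes' theorem,
\[
2\ch_2(\calV)=\Bigl(\frac{i}{2\pi}\Bigr)^2\int_Y\Tr\Theta^2=-\sum_j\frac{i}{2\pi}\int_{D_j}\Tr(R_j\Theta).
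\]
Since $R_j$ is holomorphic, the integral over $D_j$ is the same for all connections on $\calV|_{D_j}$ compatible with the holomorphic structure. Choose one preserving a full flag of $R_j$-stable subbundles that refines the eigenspace decomposition. Then $R_j$ and $\Theta$ are both triangular, and the formula follows. Its left side is an integer, and its right side lies in $\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm:general}}

\emph{Step 1: a cover.} Compactify $X^\circ$ to a surface $\bar X$ over the completion of $B$, with simple normal crossing boundary. The group $\C^*$ is the product of $e^{2\pi i\Lambda}$ and the roots of unity. So there is an $N$ such that the $N$-th powers of all boundary monodromies have eigenvalues in $e^{2\pi i\Lambda}$.

Choose finitely many rational functions that provide local equations for all boundary components, and adjoin their $N$-th roots. Let $Y\to\bar X$ be a generically finite morphism from a smooth projective surface whose function field contains these roots, such that the preimage of the boundary has simple normal crossings. Each boundary monodromy on $Y$ is a product of $N$-th powers of commuting boundary monodromies on $\bar X$. The pull-back of $\mathbb V$ therefore has a Deligne extension $\calV$ with exponents in $\Lambda$. This extension commutes with further pull-backs. By Lemma \ref{lem:chern}, $\ch_2(\calV)=0$.

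By Stein factorization, base change and semistable reduction, we may assume that there is a fibration $f:Y\to S$ over a cover of the completion of $B$, with reduced connected nodal fibres. We may also assume that the horizontal boundary components are sections $\sigma_k$. For all but finitely many $s$, the fibre $Y_s$ is a smooth finite cover of some $X_b$, and $\calV|_{Y_s}$ is the pull-back of $E_b$.

A bundle on a curve is polystable if and only if its pull-back by a finite cover is \cite[Section 3.2]{HL}. So $\calV$ is polystable on uncountably many fibres, hence on the geometric generic fibre. After another base change, it is a direct sum of geometrically stable bundles of degree zero on the generic fibre.

\emph{Step 2: the summands are unitary.} Saturating the partial sums, we obtain a filtration of $\calV$ with torsion-free quotients $G_j$ of ranks $r_j$. Let $F$ be the class of a fibre and $H$ an ample class. The $H$-slopes of subsheaves of $G_j$ are bounded above, and $G_j$ is stable on the generic fibre. Hence $G_j$ is slope stable with respect to $H+mF$ for large $m$. Since $c_1(G_j)\cdot F=0$, Bogomolov's inequality \cite[Section 3.4]{HL} and the Hodge index theorem give
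\[
\ch_2(G_j)\le\ch_2(G_j^{**})\le\frac{c_1(G_j)^2}{2r_j}\le0 .
\]
The left sides add up to zero, so equality holds throughout. Thus $G_j$ is locally free, and $c_1(G_j)$ is numerically a rational multiple of $F$.

After a last base change, $G_j=U_j\otimes f^*M_j$, where $M_j$ is a line bundle and $U_j$ is stable with numerically trivial Chern classes. By Donaldson's theorem \cite{Don}, $U_j$ is a unitary flat bundle on $Y$.

\emph{Step 3: the filtration splits locally on $S$.} Let $U$ be a unitary flat bundle on $Y$. Its holomorphic sections over a fibre are parallel. All fibres have the same image in $\pi_1(Y)$, because they are reduced and nodal. So $h^0(Y_s,U)$ is constant, and $f_*U$ and $R^1f_*U$ are locally free and commute with base change.

It follows that two of the $U_j$ that are isomorphic on the generic fibre differ by a line bundle from $S$. We keep one representative $U_a$ of each class. Over an affine open subset of $S$, the successive extension classes of the filtration are sections of locally free sheaves $R^1f_*$. They vanish at the generic point, hence everywhere. Therefore
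\begin{equation}\label{split}
\calV=\bigoplus_aU_a\otimes f^*N_a,\qquad N_a=f_*\mathcal Hom(U_a,\calV),
\end{equation}
with vector bundles $N_a$ on $S$. In particular $\calV$ is polystable on every smooth fibre. Its unitary connection there is induced by those of the $U_a$, and depends continuously on $s$.

\emph{Step 4: the traces.} The residue of $\calV$ along $\sigma_k$ has components in
\[
H^0\bigl(S,\ \sigma_k^*\mathcal Hom(U_a,U_{a'})\otimes\mathcal Hom(N_a,N_{a'})\bigr).
\]
Take a cyclic product of such components and contract the indices of the $N_a$. The result is a holomorphic section of a unitary flat bundle on the compact curve $S$, so it is parallel. The transports of the $U_a$ along arcs in $Y_s$ joining the $\sigma_k(s)$ are also parallel in $s$. Hence the analogues of $W_\gamma$ on $Y_s$ are locally constant.

Now let $w$ be the matrix whose trace is $W_\gamma(b)$. Some power $\gamma^d$ lifts to a closed path in $Y_s$, and the residues upstairs are those downstairs multiplied by ramification indices. So $\Tr w^{dk}$ is locally constant for all $k\ge1$. By continuity, so are the eigenvalues of $w$. \qed

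\subsection{Schlesinger systems}

We now prove Theorem \ref{thm:schl}. We use the fact that an irreducible tuple of matrices is determined up to conjugation by the traces of its words.

(a)$\Rightarrow$(b). This is standard; see \cite{Cou}. The solution is meromorphic on the universal cover of the configuration space \cite{Mal}. A subgroup of finite index of the pure braid group fixes all the traces, and hence fixes the tuple and its monodromy up to conjugation.

(b)$\Rightarrow$(c). Let one variable $t_j$ vary and apply Theorem \ref{thm:general}. The bundles $E_b$ are trivial and the unitary connection is $d$. So the $W_\gamma$ are, up to sign, the traces of the words in the $A_i$. These traces are thus independent of each $t_j$. The implication (c)$\Rightarrow$(a) is trivial.

(c)$\Rightarrow$(d). The solution stays in the conjugacy orbit of $(A_i^0)$. The right side of (\ref{schl}) has the form $\sum_{i<j}v_{ij}\,d\log(t_i-t_j)$, with conjugation invariant vector fields $v_{ij}$ that do not depend on the $t_k$. The logarithmic forms are linearly independent over $\C$, so each $v_{ij}$ is tangent to the orbit. This means that there are matrices $A_{ij}$ with
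\begin{equation}\label{braid}
[A_{ij},A_k^0]=0\quad(k\ne i,j),\qquad[A_{ij}+A_j^0,A_i^0]=[A_{ij}+A_i^0,A_j^0]=0 .
\end{equation}
By these relations, the curvature of (\ref{kz}) reduces to $\Omega\wedge\Omega$, where $\Omega=\sum_{i<j}A_{ij}\,d\log(t_i-t_j)$. By the Bianchi identity it commutes with all $A_i^0$, so it is scalar. It is also traceless, so it vanishes.

(d)$\Rightarrow$(c). Flatness gives (\ref{braid}) and a solution $g$ of $dg=\Omega g$ equal to $1$ at the base point. Then $g^{-1}A_i^0g$ solves (\ref{schl}) with the given initial value. \qed

A matrix is called \emph{regular} if its centralizer is commutative, as happens when its spectrum is simple.

\begin{corollary}\label{cor:regular}
Let $n\ge4$ and $r\ge2$.
\begin{enumerate}
\item An irreducible solution of (\ref{schl}) with irrational exponents, no scalar residue and at least three regular residues is not algebraic.
\item Let $M_1\cdots M_n=1$ in $GL_r(\C)$. Suppose that the only multiplicative relations among the $nr$ eigenvalues are the powers of $\prod_i\det M_i=1$. Then the conjugacy class of $(M_1,\dots,M_n)$ has an infinite braid group orbit.
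\end{enumerate}
\end{corollary}

\proof
1. Suppose that it is algebraic, that $A_1^0,A_2^0,A_3^0$ are regular, and let $k=4$. By (\ref{braid}), the matrix $A_k^0+\sum_{j\ne k}A_{jk}$ commutes with $A_m^0$ for all $m\ne k$. Since $\sum A_m^0=0$, it is scalar.

Any two matrices $A_{jk},A_{j'k}$ commute with one of the three regular residues, and hence with each other. So $A_{jk}$ commutes with $A_k^0$. It then commutes with all residues other than $A_j^0$, so it is scalar. Thus $A_k^0$ is scalar, a contradiction.

2. The tuple is irreducible, and each $M_i$ has simple spectrum. By Plemelj's theorem \cite{AB}, it is the monodromy of a Fuchsian system. If an integer combination of the exponents is an integer, it is a multiple of $\sum\Tr A_i=0$, by hypothesis. So the exponents are irrational, and part 1 and Theorem \ref{thm:schl} apply. \qed

\subsection{Spin generalization}

The $sl(\ell)$ spin model of \cite[Section 4.1]{Tak} deforms a connection on $E_\tau$ with one simple pole. The residue is the spin matrix $F$, up to sign and transposition. The bundle is the sum of the $\ell$ distinct line bundles with multipliers $1$ and $e^{2\pi iq_j}$.

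\begin{corollary}
Suppose that the eigenvalues of $F$ form an irrational system, and that the monodromy has a finite $SL_2(\Z)$-orbit. Then $q_j=a_j+b_j\tau$ with constant rational $a_j,b_j$, and all cyclic products $F_{j_1j_2}F_{j_2j_3}\cdots F_{j_mj_1}$ are constant.
\end{corollary}

\proof
The unitary holonomy of the $j$-th line bundle is the character $(e^{2\pi ib_j},e^{-2\pi ia_j})$. By Theorem \ref{thm:general}, these characters are constant and are permuted by a subgroup of finite index in $SL_2(\Z)$. So they have finite order. They are distinct, hence linearly independent, and so the cyclic products are fixed linear combinations of the $W_\gamma$. \qed

\subsection{Arbitrary exponents}

The irrationality hypothesis can be exchanged for a stability condition. Let $\mathbb V$ be any local system on $X^\circ$. Choose any decomposition $\C=\Q\oplus\Lambda$, with projection $w:\C\to\Q$. Let $(E_b,\nabla_b)$ be Deligne's extension with $0\le w(\theta)<1$ for all exponents $\theta$. Giving the generalized eigenspace of $\theta$ the weight $w(\theta)$ makes $E_b$ a parabolic bundle of degree zero.

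\begin{proposition}\label{prop:pencil}
Suppose that this parabolic bundle is stable for some $b$. For general $b$ write $\nabla_b=\nabla_b^u+\Phi_b$, where $\nabla_b^u$ is the unitary connection of Mehta and Seshadri \cite{MS}. Then, for every $\kappa\in\C$, the connections $\nabla_b^u+\kappa\Phi_b$ are the restrictions of one flat connection on $X^\circ$. They are thus isomonodromic, with a finite orbit.
\end{proposition}

\proof
Construct $Y\to\bar X$ and $\calV$ as in the first two paragraphs of Step 1, with $Y$ Galois over $\bar X$ with group $\Gamma$. Then $\ch_2(\calV)=0$. Also $c_1(\calV)\equiv0$, since the degree of $\calV$ on a curve not in the boundary lies in $\Z\cap\Lambda$.

Over a general $b$, the $\Gamma$-bundle $\calV$ corresponds to the parabolic bundle $E_b$ \cite{Bis}, which is stable by openness. Let $H$ be a $\Gamma$-invariant ample class and $F$ the class of the fibre over $b$. For large $m$, every $\Gamma$-invariant subsheaf of intermediate rank has negative degree with respect to $H+mF$. The Harder--Narasimhan filtration and the socle are invariant, so $\calV$ is polystable.

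By Donaldson's theorem $\calV$ has a unitary flat connection $\nabla^u$, which is unique and hence $\Gamma$-invariant. The difference $\Phi=\nabla-\nabla^u$ is a logarithmic $1$-form with unitary coefficients, and such forms are closed \cite{Tim}. Flatness of $\nabla$ then gives $\Phi\wedge\Phi=0$. So $\nabla^u+\kappa\Phi$ is flat for all $\kappa$. Being invariant, it descends to $X^\circ$. \qed

Linear pencils of flat connections such as these are studied by Etingof and Varchenko \cite{EtV}.

\section{Conclusion}

With irrational exponents, an algebraic isomonodromic deformation does not move. On the sphere, the transcendental problem of finding finite braid orbits becomes the system (\ref{braid}) of quadratic equations. On the torus, it becomes a problem about torsion points, which we have solved in the simply laced case.

Two things are left open. When the exponents span $1$, the height can be positive, and Proposition \ref{prop:pencil} covers only the stable case. The exceptional solutions of \cite{LT} belong to this range, and we do not classify their analogues in higher rank. For root systems with several couplings, Theorem \ref{thm:cm} reduces the problem to linear relations among Eisenstein series of weight three, but we have not listed the resulting solutions.

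\appendix

\section{Residues at Collisions}

Let $W$ be a finite real reflection group acting on $\C^\ell$. Let $\alpha$ run over unit normals to its mirrors, one for each, and let the $c_\alpha$ be constant on $W$-orbits of mirrors. Let $\calO$ be the ring of germs of holomorphic functions of $(x,t)$ at the origin. For $U\in\calO^W$ put
\[
\mathcal H=\frac12p\cdot p-\frac12\sum_\alpha\frac{c_\alpha^2}{(\alpha\cdot x)^2}+U(x,t).
\]

\begin{lemma}\label{lem:local}
Let $x(t)$ be a convergent Puiseux series with $x(0)=0$, not contained in a mirror, which solves Hamilton's equations for $\mathcal H$. Then the coefficient of $t^{-1}$ in $p\cdot p$ lies in $\sum\Q c_\alpha$.
\end{lemma}

\proof
Since $d\mathcal H/dt=\partial U/\partial t$ is bounded, so is $\mathcal H$. It therefore suffices to show, for each orbit $O$ of mirrors, that the coefficient of $t^{-1}$ in
\[
m_O=\sum_{\alpha\in O}\frac{c_\alpha}{(\alpha\cdot x)^2}
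\]
is rational.

\emph{Dunkl operators.} We work in the crossed product of $W$ with the functions of $(x,p,t)$. Let $D$ be the total time derivative, and put
\[
y_\xi=\xi\cdot p-\sum_\alpha c_\alpha\frac{\alpha\cdot\xi}{\alpha\cdot x}s_\alpha,\qquad
M=\frac12\sum_\alpha\frac{c_\alpha}{(\alpha\cdot x)^2}s_\alpha,\qquad
\partial=D+[M,\ \cdot\ ].
\]
The classical Dunkl operators $y_\xi$ commute with one another, and $[y_\xi,f]\in\calO\rtimes W$ for $f\in\calO$. So the algebra $\mathcal A$ generated by $\calO$, $W$ and the $y_\xi$ has associated graded algebra $\calO[p]\rtimes W$ for the degree in $p$ \cite{Dun,EG}. The derivation $\partial$ kills $W$, and
\begin{gather*}
\partial y_\xi=-\partial_\xi U,\\
\partial f=\partial_tf+\sum_j(\partial_jf)\,y_j+\sum_\alpha c_\alpha\Bigl(\frac{\partial_\alpha f}{\alpha\cdot x}+\frac{s_\alpha(f)-f}{2(\alpha\cdot x)^2}\Bigr)s_\alpha\qquad(f\in\calO).
\end{gather*}
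The first identity is the Lax equation of the rational Calogero--Moser system \cite{BCS,Cha}, with the force of $U$ added. In the second, the bracket is holomorphic by Taylor's formula. Hence $\partial\mathcal A\subset\mathcal A$.

Let $e$ be the symmetrizer of $W$, and let $\mathcal Z$ be the ring of $W$-invariant functions $z$ with $ze\in\mathcal A$. Its associated graded ring is $\calO[p]^W$. Since $\partial(ze)=(Dz)e$, it is stable under $D$. Let $I_k$ be basic invariants of $W$, of degrees $d_k$, and define $h_k\in\mathcal Z$ by $I_k(y)e=h_ke$. The formula for $\partial y_\xi$ shows that $Dh_k$ has degree at most $d_k-1$.

\emph{Every element of $\mathcal Z$ is bounded along the solution.} Let $\nu(z)$ be the order of the pole of $z$ at $t=0$, taken to be $0$ if $z$ is bounded. Put $\rho=\max_k\nu(h_k)/d_k$. The ring $\calO[p]^W$ is a finite graded module over $\calO^W[I_1(p),\dots,I_\ell(p)]$. By induction on the degree, there is a constant $C$ such that $\nu(z)\le\rho\deg z+C$ for all $z\in\mathcal Z$. Applying this to the powers of $z$ gives $\nu(z)\le\rho\deg z$. If $\rho>0$ and the maximum is attained at $k$, then
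\[
\rho d_k+1=\nu(Dh_k)\le\rho(d_k-1),
\]
which is absurd. So $\rho=0$.

\emph{The coefficient is rational.} Let $\delta=\prod_{\alpha\in O}\alpha\cdot x$. If a function $f$ transforms under $W$ like $\delta$, then $\partial(fe)=(Df-m_Of)e$. Hence $\delta\,(D-m_O)^j\delta$ belongs to $\mathcal Z$ for all $j$, and is bounded along the solution.

Suppose that the coefficient of $t^{-1}$ in $m_O$ is not rational. Then $d/dt-m_O$ lowers the leading exponent of every nonzero Puiseux series by at least $1$. So $\delta\,(D-m_O)^j\delta$ is unbounded for large $j$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:list}}

By Theorem \ref{thm:cm}, we have to find the homomorphisms $\varphi:Q\to\T$, with finite image $G$ and no root in the kernel, such that
\begin{equation}\label{stat}
\sum_{\alpha\in\Delta}\wp'(\alpha\cdot a+\tau\,\alpha\cdot b)\,\alpha=0\quad\text{for all }\tau .
\end{equation}
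For a point or a subgroup $K$ of $\T$, let $\Delta_K$ be the set of roots that $\varphi$ maps into $K$. A \emph{circle} is a closed connected one-dimensional subgroup of $\T$. Every torsion point lies on a circle.

\subsection{The balance condition}

\begin{lemma}\label{lem:trig}
For an irreducible simply laced root system, $\sum_{\alpha>0}\sin^{-2}(\pi\alpha\cdot x)$ has exactly one critical point in the open alcove. This point is rational only in type $A$, where it is the barycentre.
\end{lemma}

\proof
The function is strictly convex and proper. It differs by a constant from $\frac12|\sum_{\alpha>0}\alpha\cot\pi\alpha\cdot x|^2$ \cite{OP}. So, as in \cite{CS}, its critical point is the point where $\Pi=\prod_{\alpha>0}4\sin^2(\pi\alpha\cdot x)$ is maximal.

By Macdonald's constant term identity \cite{Opd}, the mean of $\Pi^k$ is $\prod_j\binom{kd_j}{k}$, where the $d_j$ are the degrees of the Weyl group. Letting $k\to\infty$ gives
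\[
\max\Pi=\prod_j\frac{d_j^{\,d_j}}{(d_j-1)^{d_j-1}} .
\]
At a rational point $\Pi$ is an algebraic integer. Outside type $A$, however, some prime equals one of the $d_j-1$ and divides none of the $d_j$. Take $11,17,29$ for $E_6,E_7,E_8$. For $D_\ell$ with $\ell\ge4$, take a prime $p$ with $\ell<p<2\ell-2$, which exists by Bertrand's postulate. In type $A$ the barycentre is critical by symmetry. \qed

Equation (\ref{stat}) is invariant under $SL_2(\Z)$. Move a circle $C$ to $\R/\Z\times\{0\}$ and let $\tau\to i\infty$. Only the roots of $\Delta_C$ survive, and they give the critical point equation of Lemma \ref{lem:trig}. We conclude:
\begin{quote}
$(*)$ Every component of $\Delta_C$ has some type $A_{n-1}$, and has a base that $\varphi$ maps to the point $1/n$ of $C\cong\R/\Z$.
\end{quote}
It follows that $\varphi$ is \emph{balanced}, that is,
\begin{equation}\label{bal}
\sum_{\alpha\in\Delta_P}\alpha=0\quad\text{for every }P\in\T .
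\end{equation}
Conversely, (\ref{bal}) obviously implies (\ref{stat}). For a subgroup $K$, the restriction of a balanced $\varphi$ to each component of $\Delta_K$ is again balanced.

\subsection{Classical types}

In type $A$, condition (\ref{bal}) says that the set $\Sigma$ of positions is symmetric about each of its points. Translate so that $0\in\Sigma$. Then $\Sigma$ generates $G$, and composing the symmetries shows that it is a union of cosets of $2G$. Conversely, any such union is symmetric about each of its points. Since $|G/2G|\le4$, we obtain the stated list.

In type $D$, let $\Sigma$ be the multiset $\{\pm q_j\}$. A point of $\T[2]$ has multiplicity $0$ or $2$, and any other point has multiplicity $0$ or $1$. The coefficient of $e_j$ in (\ref{bal}) gives the following condition: for each $s\in\Sigma$, the multiset $\Sigma\setminus\{s,-s\}$ is stable under translation by $2s$.

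Suppose that $4s\ne0$ for some $s\in\Sigma$. Then $-3s\notin\Sigma$, because $-3s\neq\pm s$ and two translations by $2s$ take it to $s$. Comparing multiplicities shows that $\Sigma$ does not meet $\T[2]$. Let $s'\in\Sigma\setminus\{\pm s\}$. Then $s''=s'+2s$ and $s+2s'$ lie in $\Sigma$. Unless $s+2s'=\pm s''$, so does $s+2s'-2s''=-3s$. The sign $+$ would give $s'=s$, so $3(s+s')=0$. The same holds for $-s'$.

Hence $\omega=3s$ lies in $\T[2]$, and $\Sigma\subset(\omega+\T[3])\setminus\{\omega\}$. This forces $\ell=4$ and equality. This $\Sigma$ satisfies the condition, and translating all $q_j$ by $\omega$ does not change $\varphi$.

Otherwise $\Sigma\subset\T[4]$, and the condition says that $\Sigma$ is stable under the group $K\subset\T[2]$ generated by $2\Sigma$. The numbers of particles are as follows:
\[
\begin{array}{c|c|c}
|K|&q_j\text{ of order }4&q_j\in\T[2]\\ \hline
1&0&\le4\\
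2&1\text{ or }2&0,\ 2\text{ or }4\\
4&4\text{ or }6&0\text{ or }4
\end{array}
\]
So $\ell\in\{4,5,6,8,10\}$. For $\ell\ge5$, some root is mapped to a point of order $4$.

\subsection{Exceptional types: construction}

Let $\alpha_i$ be a simple root with coefficient $n_i$ in the highest root. Suppose that deleting it from the extended Dynkin diagram leaves only components of type $A$. Let $\varphi_1(\beta)$ be the coefficient of $\alpha_i$ in $\beta$, divided by $n_i$. Let $\varphi_2$ equal $1/k$ on the nodes of each component $A_{k-1}$. Its extensions to $Q$ differ by multiples of $\varphi_1$. So $\varphi=(\varphi_1,\varphi_2)$ is well defined up to $SL_2(\Z)$, and no root lies in its kernel. We call it \emph{nodal}. We use six cases; in each, the nodes with the given $n_i$ are conjugate under the rotations of the extended diagram.
\[
\begin{array}{c|c|c|c|c}
\Delta&n_i&\text{components}&G&\sum\varepsilon j/k\\ \hline
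E_6&3&3A_2&\Z_3^2&\frac13+\frac13+\frac13\\
E_6&2&A_5+A_1&\Z_2\times\Z_6&\frac36+\frac12\\
E_7&4&2A_3+A_1&\Z_4^2&\frac14+\frac14+\frac12\\
E_7&3&A_5+A_2&\Z_3\times\Z_6&-\frac26+\frac13\\
E_8&5&2A_4&\Z_5^2&3\cdot\frac15+\frac25\\
E_8&6&A_5+A_2+A_1&\Z_6^2&\frac16+\frac13+\frac12
\end{array}
\]
On each component $A_{k-1}$, take the $\varepsilon$-th power of the cyclic permutation, with $\varepsilon$ prime to $k$. The product $w$ of these has no nonzero fixed vector. It preserves $\varphi_1$, and it preserves $\varphi_2$ on the kernel of $\varphi_1$. It changes $\varphi_2(\alpha_i)$ by $\pm\sum\varepsilon j/k$, where $j$ is the position of the neighbour of $\alpha_i$ in the component. The last column shows that this sum can be made an integer. Then $w$ fixes the sum in (\ref{bal}), so $\varphi$ is balanced.

Conversely, suppose that $\varphi$ is balanced and that $\Delta_C$ has full rank for some circle $C$. Then $\varphi$ modulo $C$ is conjugate to a vertex of the alcove. By $(*)$, $\varphi$ is nodal with $n_i=|G/(G\cap C)|$.

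The seventh solution is of type $E_6$. The roots outside $D_5$ are $\pm(\sigma-\sum_{j\in J}e_j)$, where $\sigma$ is one of them and $J\subset\{1,\dots,5\}$ has even size. On $D_5$ take $\{q_1,\dots,q_4\}=\T[2]$ and $q_5=s$ of order $4$. Put $K=\langle\T[2],s\rangle$, and choose $\varphi(\sigma)\in\T[4]\setminus K$.

Each $P\in\T[4]\setminus K$ is the image of two roots $\sigma-\sum_Je_j$, whose sets $J$ are complementary in $\{1,2,3,4\}$. Their sum depends only on $P$ modulo $\T[2]$, so it is the same for $P$ and $-P$. Hence $\varphi$ is balanced.

The choices are all equivalent. The group $SL_2(\Z)$ is transitive on the points $s$. Even sign changes of $e_1,\dots,e_4$ shift $\varphi(\sigma)$ by any element of $\T[2]$. An element of $SL_2(\Z)$ fixing $s$, combined with a permutation of $e_1,\dots,e_4$, shifts it by $s$.

\subsection{Exceptional types: completeness}

Let $\varphi$ be balanced, $\ell$ the rank and $h$ the Coxeter number. By the \emph{order} of a root we mean the order of its image. By $(*)$, if $P$ has order $k$, then $\Delta_P$ is a union of mutually orthogonal cycles of $k$ roots, each spanning $k-1$ dimensions. So
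\begin{equation}\label{count}
|\Delta_P|\le k\lfloor\ell/(k-1)\rfloor .
\end{equation}

\emph{The orders.} Let $\alpha\mapsto\alpha\cdot x$ modulo $\Z$ be either coordinate of $\varphi$. Put $\psi(y)=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$, and $\psi=0$ on $\Z$. By (\ref{bal}), $\sum_\alpha\psi(\alpha\cdot x)\alpha=0$. Therefore
\[
2h\,x=\sum_{\alpha\in\Delta}(\alpha\cdot x)\alpha=\sum_{\alpha>0}2\bigl(\alpha\cdot x-\psi(\alpha\cdot x)\bigr)\alpha\in Q .
\]
So each order divides $2h$, and by (\ref{count}) it is at most $\ell+1$. It is thus $2,3,4$ or $6$, or $5$ in the case of $E_8$.

If some roots have order divisible by a prime $p$, their span is Weyl invariant, so it is the whole space. Any other root $\beta$ is then non-orthogonal to one such root $\alpha$, and one of $\alpha\pm\beta$ is a root. There are no roots of order above $6$. Taking $p=5$ and $p=3$, we find that $G$ lies in $\T[5]$, $\T[4]$ or $\T[6]$.

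\emph{Case 1: $|G|$ is odd.} Then $G\subset\T[p]$ with $p=3$ or $5$. Summing (\ref{count}) over $P$ and comparing with $|\Delta|=72,126,240$ leaves only $(E_6,3)$ and $(E_8,5)$, with equality throughout. So some $\Delta_C$ has full rank, and $\varphi$ is nodal with $n_i=p$.

In the other cases, let $K\subset G$ have index $2$. Then $\Delta_K$ is the root system of the centralizer of an involution. It is $A_5+A_1$ or $D_5$ in $E_6$; it is $A_7$, $D_6+A_1$ or $E_6$ in $E_7$; and it is $D_8$ or $E_7+A_1$ in $E_8$.

\emph{Case 2: $G\subset\T[4]$.} The bound (\ref{count}) excludes $E_8$, and forces $G=\T[4]$ for $E_6$ and $E_7$. There are three subgroups $K$, each isomorphic to $\Z_2\times\Z_4$. In particular $\Delta_K$ is not $E_6$. The three systems $\Delta_K$ cover $\Delta$ and meet pairwise in $\Delta_0=\Delta_{\T[2]}$. Section B.2 gives
\[
\begin{array}{c|cccc}
\Delta_K&A_5+A_1&D_5&A_7&D_6+A_1\\ \hline
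|\Delta_K|&32&40&56&62\\
|\Delta_0|&16&24&24&30
\end{array}
\]
For a given $\Delta$, the number $|\Delta_0|$ determines the type of $\Delta_K$, so $|\Delta|=3|\Delta_K|-2|\Delta_0|$. This leaves $D_5$ for $E_6$, which gives the seventh solution, and $D_6+A_1$ for $E_7$.

In the latter case $\{q_1,\dots,q_4\}=\T[2]$, and $q_5=s$, $q_6=s'$ have order $4$ with $2s=2s'$. Let $P$ be the image of the root of $A_1$. A root outside $\Delta_K$ has image $u\notin K$, so $2u\notin2K=\{0,2s\}$. On the other hand $2u\equiv s+s'+P$ modulo $2K$, and $s+s'\notin2K$. Hence $P=2s$. For a circle $C$ through $s$, the system $\Delta_C$ then contains $2A_3+A_1$. So $\varphi$ is nodal with $n_i=4$.

\emph{Case 3: $G\subset\T[6]$ and $|G|$ is even.} The group $K$ has at most one element of order $2$. The types $D_5$, $D_6$, $D_8$ and $A_7$ require elements of order $4$, so they do not occur in $\Delta_K$.

For $E_6$ we get $\Delta_K=A_5+A_1$. The roots of $A_5$ generate a subgroup $\Z_6$, which also contains the image of $A_1$. The lattice of $\Delta_K$ has index $2$ in $Q$, so $K=\Z_6$. Thus $\varphi$ is nodal with $n_i=2$.

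For $E_7$ we get $\Delta_K=E_6$. By what we have proved for $E_6$, its image is $\T[3]$. The quotient of $Q$ by the lattice of $E_6$ is cyclic, so $G=\Z_3\times\Z_6$. There are $54$ roots outside $E_6$, and at most $14$ of them have order $2$. So some root has order $6$; let $C$ be a circle through its image. Then $\Delta_C$ has a component $A_5$, and it contains three copies of $A_2$ of order $3$. Only two of these lie in $A_5$, so $\Delta_C$ has full rank. Thus $\varphi$ is nodal with $n_i=3$.

For $E_8$ we get $\Delta_K=E_7+A_1$. Hence $K=\Z_3\times\Z_6$ and $G=\T[6]$. The circle just found for $E_7$ contains the only element of order $2$ of $K$, so $\Delta_C$ contains $A_5+A_2+A_1$. Thus $\varphi$ is nodal with $n_i=6$. \qed

\end{document}
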